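\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Inexact cuts without value functions:\\ Stochastic Dual Dynamic Programming for multistage equilibrium problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a dual dynamic programming method for multistage stochastic variational inequalities with monotone operators and independent noises. These problems include dynamic Nash games. They have no cost-to-go function, and the standard methods work on a scenario tree whose size is exponential in the number $T$ of stages. We show that, when the number $d$ of state variables is fixed, an $\varepsilon$-solution can be computed with a number of one-stage subproblems that is polynomial in $T$ and $1/\varepsilon$. The operators need not be continuous or strongly monotone, the noises may have any distribution, and all subproblems are solved inexactly. The method stores at most $(414\,T\Lambda R/\varepsilon)^{d/2}$ cuts per stage, where $R$ and $\Lambda$ bound the states and the multipliers, and the exponent $d/2$ is optimal for this representation. As a consequence, monotone stochastic dynamic games with a fixed number of state variables have a fully polynomial approximation scheme for Nash equilibria.
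\end{abstract}

\section{Introduction}

Stochastic Dual Dynamic Programming (SDDP) \cite{pereira} solves multistage stochastic convex programs without enumerating their scenarios. When the noises are independent, all nodes of a stage share one cost-to-go function, and the method approximates that function by cuts. Convergence was proved in \cite{philpott,girardeau}. Guigues \cite{guigues} showed that it survives when the subproblems are solved approximately; see also \cite{gms}. For a fixed state dimension $d$, the number of iterations is polynomial in the horizon $T$ and in $1/\varepsilon$. This is known for deterministic choices of the trial points \cite{lan,zhangsun,forcier} and for random ones \cite{leclere}. A lower bound for such methods, with exponent $d/2-1$, is given in \cite{zhangsun}.

All of this concerns a single decision maker. When the reservoirs or stocks belong to competing agents, the model is in general not an optimization problem but a multistage stochastic variational inequality, in the sense of Rockafellar and Wets \cite{rw}. Monotonicity then takes the place of convexity. The standard method is progressive hedging \cite{rs}, which solves a subproblem for every scenario at every iteration. With $M$ realizations per stage there are $M^{T-1}$ scenarios, and sample average approximation \cite{jiangsun} also leads to a tree of exponential size. Benders methods for variational inequalities \cite{fuller,luna} split the problem into two levels. For saddle point problems, the method of \cite{zhangjaillet} avoids the tree and allows dependent data, but its bound is exponential in $T$ for a fixed total error. We know of no algorithm for monotone multistage problems whose complexity is polynomial in $T$.

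SDDP does not carry over directly, for two reasons. First, there is no cost-to-go function, so there is nothing for a cut to bound from below. Second, the state is not a sufficient statistic: even with independent noises, the unique equilibrium may depend on more than the current state and noise (Example~\ref{ex:memory}).

The purpose of this paper is to remove both obstacles. We describe an algorithm, called ISDDP-VI, and prove in Theorem~\ref{th:main} that it finds a policy with gap at most $\varepsilon$ after solving
\begin{equation}\label{eq:intro}
O\Big(N\,T\,d^2\ln(2d\kappa)\,(414\kappa)^{d/2}\Big),\qquad \kappa=\frac{T\Lambda R}{\varepsilon},
\end{equation}
subproblems. Each subproblem involves one stage and one realization of the noise. Here $R$ bounds the states and $\Lambda$ bounds the multipliers of the state equations. Under the recourse assumption that is usual for SDDP, an explicit $\Lambda$ proportional to $T$ gives an exactly feasible policy. The factor $N$ is at most $M$ for finite distributions, and of order $\kappa^2$, up to logarithms, for arbitrary ones. The proof has three ingredients.
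\begin{itemize}
\item A cut is redefined as a state $x$, a price $p$ and an error $e$ that together bound the \emph{regret} of some plan. In Proposition~\ref{pr:back} we show how to pass such cuts from one stage to the previous one. The errors add up over the stages and are never multiplied.
\item Cuts are indexed by the single vector $z=x+\lambda p\in\R^d$, where $\lambda=R/\Lambda$. Proposition~\ref{pr:point} produces a cut at any prescribed $z$, and Proposition~\ref{pr:grid} shows that interpolation in $z$ has an error of second order. This is why the exponent in \eqref{eq:intro} is $d/2$, although the pair $(x,p)$ has dimension $2d$.
\item In a game, a gap of $\varepsilon$ limits the gain from any unilateral deviation to $O(\varepsilon\ln(1/\varepsilon))$ (Proposition~\ref{pr:nash}). Nash equilibria are therefore obtained with the same exponent (Theorem~\ref{th:nash}).
\end{itemize}

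Several of the tools are classical. The parametrization of a monotone graph by $x+\lambda p$ is due to Minty \cite{minty}, and a similar one underlies Dudley's approximation of convex bodies \cite{dudley}. Our cuts are close to the elements of the $\varepsilon$-enlargement of a monotone operator, and Proposition~\ref{pr:comb} is the transportation formula of Burachik, Sagastiz\'abal and Svaiter \cite{bss}. Approximate solutions are described by the accuracy certificates of Nemirovski, Onn and Rothblum \cite{nor}. Interpolation by unbiased rounding is the dual quantization of \cite{pages}, and the use of multipliers as extra state variables goes back to \cite{kydland}. What is new is the multistage recursion built from these tools, and the bound \eqref{eq:intro} for problems with no potential.

Section~\ref{sec:cuts} defines the cuts and explains how to compute them. Section~\ref{sec:number} determines how many are needed. Section~\ref{sec:isddp} contains the problem, the algorithm and the main theorem. Section~\ref{sec:games} treats games.

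\section{Computing inexact cuts for a parametric variational inequality}\label{sec:cuts}

We write $\|\cdot\|$ for the Euclidean norm and $\B(r)$ for the closed ball of $\R^d$ with center $0$ and radius $r$. We fix $R,\Lambda>0$ and put $\lambda=R/\Lambda$.

\subsection{Cuts for a regret function}

Let $\cP$ be a convex subset of a vector space, let $\cP'$ be a set, and let $\sigma:\cP'\to\B(R)$. One should think of $y\in\cP$ as a plan, and of $y'\in\cP'$ as a competing plan that starts from the state $\sigma(y')$. We call $\Phi:\R^d\times\cP\times\cP'\to\R$ a \emph{regret function} if, for every $y'\in\cP'$, the function $(x,y)\mapsto\Phi(x,y,y')$ is convex and is $\Lambda$-Lipschitz in $x$.

\begin{definition}
A triple $(x,p,e)\in\R^d\times\B(\Lambda)\times\R$ is a \emph{cut} for $\Phi$ if there is $y\in\cP$, called a \emph{witness}, such that
\begin{equation}\label{eq:cut}
\Phi(x,y,y')\le\ip{p}{x-\sigma(y')}+e\qquad\text{for all }y'\in\cP'.
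\end{equation}
The cut is said to be \emph{located at} $x+\lambda p$.
\end{definition}

Suppose that $\Phi$ is the cost of $y$ minus the cost of $y'$, and that $\mathcal Q$ is the value function. Then \eqref{eq:cut} says that $\mathcal Q(x')\ge\mathrm{cost}(y)-e+\ip{p}{x'-x}$ for all $x'$, which is an inexact cut in the sense of \cite{guigues}. Inequality \eqref{eq:cut} keeps its meaning when there is no cost. A cut remains a cut if $e$ is increased.

\begin{proposition}\label{pr:comb}
Let $(x_i,p_i,e_i)$ be finitely many cuts, let $\theta$ be a probability vector, and put $\bar x=\sum_i\theta_ix_i$ and $\bar p=\sum_i\theta_ip_i$. Then $(\bar x,\bar p,\bar e)$ is a cut, where
\begin{equation}\label{eq:comb}
\bar e=\sum_i\theta_ie_i+\sum_i\theta_i\ip{p_i-\bar p}{x_i-\bar x}.
\end{equation}
The average of the witnesses is a witness.
\end{proposition}

\begin{proof}
Average the inequalities \eqref{eq:cut} and use the convexity of $\Phi$ on the left. On the right, use the identity
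$\sum_i\theta_i\ip{p_i}{x_i}=\ip{\bar p}{\bar x}+\sum_i\theta_i\ip{p_i-\bar p}{x_i-\bar x}$.
\end{proof}

\subsection{Approximate solutions}

Let $W\subset\R^n$ be nonempty, compact and convex, and let $G:W\to\R^n$. An \emph{$\eta$-certificate} for $(G,W)$ consists of finitely many points $w^k\in W$ and a probability vector $\alpha$ such that
\begin{equation}\label{eq:cert}
\sum_k\alpha_k\ip{G(w^k)}{w^k-w}\le\eta\qquad\text{for all }w\in W.
\end{equation}
A solution of the variational inequality for $(G,W)$ is a $0$-certificate with one point. Certificates can be computed without any monotonicity or continuity of $G$.

\begin{lemma}\label{le:cert}
\textup{(i)} Let $\|G\|\le L$ and let $W$ have diameter $\Delta$. Put $K=\lceil(L\Delta/\eta)^2\rceil$ and $\gamma=\Delta/(L\sqrt K)$. Then the first $K$ points of the iteration $w^{k+1}=\mathrm{Proj}_W(w^k-\gamma G(w^k))$, with equal weights, form an $\eta$-certificate.

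\textup{(ii)} \textup{\cite{nor}} Let $W$ be given by a separation oracle, lie in a known ball of radius $r_1$ and contain a ball of radius $r_0$. Assume that $\ip{G(w)}{w'-w}\le V$ for all $w,w'\in W$. Then the ellipsoid method with certificates returns an $\eta$-certificate after
$O\big(n^2\ln\big(2n(r_1/r_0)(1+V/\eta)\big)\big)$
steps. Each step evaluates $G$ at most once, and the remaining work is polynomial in $n$ and in the number of steps.
\end{lemma}

Part (i) follows by summing $2\gamma\ip{G(w^k)}{w^k-w}\le\|w^k-w\|^2-\|w^{k+1}-w\|^2+\gamma^2L^2$ over $k$. Both methods use only the vectors returned at the points they visit, so these vectors may be random.

\subsection{Cuts at a trial state}\label{sec:trial}

Let $\cY\subset\R^d\times\R^m\times\R^d$ be nonempty, compact and convex. For $y\in\cY$, let $Dy$ be its first block (the incoming state) and $Cy$ its last block (the outgoing state). We assume that both lie in $\B(R)$. Let $F:\cY\to\R^{m+2d}$ be monotone, that is,
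\[
\ip{F(y)-F(y')}{y-y'}\ge0\qquad\text{for all }y,y'\in\cY.
\]
The later stages are described by a regret function $\Phi$. We access it through a \emph{cut oracle}, which returns for every $z\in\B(2R)$ a cut $(X(z),P(z),E(z))$ located at $z$.

Given a trial state $x\in\R^d$, the \emph{subproblem} is the pair $(G,W)$ defined by $W=\cY\times\B(\Lambda)\times\B(\Lambda)$ and
\begin{equation}\label{eq:sub}
G(y,\pi,\mu)=\Big(F(y)-D^\top\pi+C^\top P(z),\ \ Dy-x,\ \ X(z)-Cy\Big),\qquad z=Cy+\lambda\mu .
\end{equation}
Here $\pi$ and $\mu$ are the prices of the incoming and outgoing states, and $z\in\B(2R)$.

\begin{proposition}\label{pr:back}
Let the points $(y^k,\pi^k,\mu^k)$ and the weights $\alpha_k$ be an $\eta$-certificate for \eqref{eq:sub}, and put $z^k=Cy^k+\lambda\mu^k$. Let $\bar y$, $\bar\pi$ and $\bar y_+$ be the $\alpha$-averages of the $y^k$, of the $\pi^k$ and of the witnesses of the cuts returned at the $z^k$. Then, for every $y'\in\cY$ and every $y'_+\in\cP'$ with $\sigma(y'_+)=Cy'$,
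\begin{equation}\label{eq:back}
\ip{F(y')}{\bar y-y'}+\Lambda\|x-D\bar y\|+\Phi(C\bar y,\bar y_+,y'_+)\le\ip{\bar\pi}{x-Dy'}+\eta+\sum_k\alpha_kE(z^k).
\end{equation}
\end{proposition}

\begin{proof}
Write $X^k,P^k,E^k$ for the cut returned at $z^k$, and put $r^k=Cy^k-X^k$. Since $X^k+\lambda P^k=Cy^k+\lambda\mu^k$, we have $r^k=\lambda(P^k-\mu^k)$. Let $w^k=(y^k,\pi^k,\mu^k)$ and $w'=(y',\pi',\mu')\in W$. Expanding \eqref{eq:sub} gives
\begin{align*}
\ip{G(w^k)}{w^k-w'}={}&\ip{F(y^k)}{y^k-y'}-\ip{\pi^k}{x-Dy'}+\ip{\pi'}{x-Dy^k}\\
&+\ip{P^k}{X^k-Cy'}+\ip{P^k-\mu^k}{r^k}+\ip{\mu'}{r^k}.
\end{align*}
By monotonicity, the first term is at least $\ip{F(y')}{y^k-y'}$. The fifth term equals $\|r^k\|^2/\lambda\ge0$. We average over $k$, use \eqref{eq:cert}, and maximize over $\pi',\mu'\in\B(\Lambda)$. With $\bar X=\sum_k\alpha_kX^k$, this yields
\begin{equation}\label{eq:b1}
\ip{F(y')}{\bar y-y'}+\Lambda\|x-D\bar y\|+\sum_k\alpha_k\ip{P^k}{X^k-Cy'}+\Lambda\|C\bar y-\bar X\|\le\ip{\bar\pi}{x-Dy'}+\eta .
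\end{equation}
On the other hand, the Lipschitz property of $\Phi$, its convexity and \eqref{eq:cut} give
\begin{equation}\label{eq:b2}
\Phi(C\bar y,\bar y_+,y'_+)\le\Lambda\|C\bar y-\bar X\|+\sum_k\alpha_k\big(\ip{P^k}{X^k-Cy'}+E^k\big).
\end{equation}
Adding \eqref{eq:b1} and \eqref{eq:b2} proves \eqref{eq:back}.
\end{proof}

\subsection{Cuts at a prescribed location}

Proposition~\ref{pr:back} lets us choose the state of a cut, but not its price. A cut at a given location is obtained from several trial states, chosen by solving an auxiliary problem in $\R^d$.

\begin{proposition}\label{pr:point}
Let $z\in\R^d$ and $a^k\in\B(3\Lambda)$, and let $(z-\lambda a^k,p^k,e^k)$ be cuts. Let $\alpha$ be a probability vector such that
\begin{equation}\label{eq:outer}
\sum_k\alpha_k\lambda\ip{a^k-p^k}{a^k-a}\le\eta\qquad\text{for all }a\in\B(3\Lambda).
\end{equation}
Put $\bar p=\sum_k\alpha_kp^k$. Then $\big(z-\lambda\bar p,\ \bar p,\ \eta+\sum_k\alpha_ke^k\big)$ is a cut located at $z$, and the average of the witnesses is a witness.
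\end{proposition}

\begin{proof}
Put $g^k=a^k-p^k$, and denote $\alpha$-averages by bars. By Proposition~\ref{pr:comb}, the triple $(z-\lambda\bar a,\bar p,c+\sum_k\alpha_ke^k)$ is a cut, where
\[
c=-\lambda\sum_k\alpha_k\ip{p^k-\bar p}{a^k-\bar a}\le\lambda\sum_k\alpha_k\ip{g^k-\bar g}{a^k-\bar a}
=\lambda\sum_k\alpha_k\ip{g^k}{a^k}-\lambda\ip{\bar g}{\bar a}.
\]
By \eqref{eq:outer}, $\lambda\sum_k\alpha_k\ip{g^k}{a^k}\le\eta-3\lambda\Lambda\|\bar g\|$. Moreover, $\ip{\bar g}{\bar a}=\|\bar g\|^2+\ip{\bar g}{\bar p}\ge-\Lambda\|\bar g\|$. Hence $c\le\eta-2\lambda\Lambda\|\bar g\|$.

Now move the state from $z-\lambda\bar a$ to $z-\lambda\bar p$. The distance is $\lambda\|\bar g\|$, so each side of \eqref{eq:cut} changes by at most $\lambda\Lambda\|\bar g\|$. The result follows.
\end{proof}

\section{Bounding the number of cuts}\label{sec:number}

We now build a cut oracle from finitely many cuts. For $0<\eta\le\Lambda R$, let
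\begin{equation}\label{eq:grid}
h=4\sqrt{\lambda\eta/d},\qquad\cZ=h\mathbb Z^d\cap\B(2R+h\sqrt d).
\end{equation}
Since $h\sqrt d\le4R$, we have $\cZ\subset\B(6R)$. For $z\in\B(2R)$, let $\theta(\cdot\mid z)$ be the distribution of the random vector $Z$ with coordinates $Z_i=h\lfloor z_i/h+U\rfloor$, where $U$ is uniform on $[0,1)$. This distribution is supported on at most $d+1$ points of $\cZ$.

\begin{proposition}\label{pr:grid}
We have $|\cZ|\le(69\Lambda R/\eta)^{d/2}$. Suppose that a cut $(x_\zeta,p_\zeta,e_\zeta)$ located at $\zeta$ is given for each $\zeta\in\cZ$. Then
\begin{equation}\label{eq:oracle}
\big(X(z),P(z),E(z)\big)=\sum_{\zeta\in\cZ}\theta(\zeta\mid z)\,(x_\zeta,\ p_\zeta,\ e_\zeta+\eta)
\end{equation}
is a cut oracle.
\end{proposition}

\begin{proof}
We have $\E Z=z$ and $\E\|Z-z\|^2\le dh^2/4=4\lambda\eta$. The first relation gives $X(z)+\lambda P(z)=z$. The inequality $4\ip ab\le\|a+b\|^2$ then gives
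\[
\ip{p_\zeta-P(z)}{x_\zeta-X(z)}\le\frac{\|\zeta-z\|^2}{4\lambda}.
\]
So the second sum in \eqref{eq:comb} is at most $\eta$, and Proposition~\ref{pr:comb} shows that \eqref{eq:oracle} is a cut.

The cubes of side $h$ centered at the points of $\cZ$ have disjoint interiors and lie in $\B(2R+\frac32h\sqrt d)$. The volume of $\B(r)$ is at most $(2\pi\mathrm e/d)^{d/2}r^d$. Therefore
\[
|\cZ|\le(2\pi\mathrm e)^{d/2}\Big(\tfrac12\sqrt{\Lambda R/\eta}+\tfrac32\Big)^d\le(8\pi\mathrm e\,\Lambda R/\eta)^{d/2},
\]
and $8\pi\mathrm e<69$.
\end{proof}

This number of cuts is optimal up to a factor of the form $c^d$ with $c$ an absolute constant, wherever the cuts are placed.

\begin{proposition}\label{pr:lower}
Let $R=\Lambda=1$, $\cP=\cP'=\B(1)$, $\sigma(y')=y'$ and $\Phi(x,y,y')=\ip{y'}{y-y'}+\|x-y\|$. Let $0<\eta<1/4$. Consider $K$ cuts such that, for every $z\in\B(1)$, some convex combination of them is located at $z$ and has error \eqref{eq:comb} at most $\eta$. Then $K\ge(4\eta)^{-d/2}$.
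\end{proposition}

\begin{proof}
Let $z_i=x_i+p_i$ be the location of the $i$-th cut. Since $\Phi(x,y,y')\ge\ip{y'}{x-y'}$, inequality \eqref{eq:cut} gives $e_i+\ip{p_i}{x_i}\ge\ip{y'}{z_i}-\|y'\|^2$ for all $y'\in\B(1)$.

Take a combination $\theta$ located at $z\in\B(1)$, and let $v_i$ be the projection of $z_i-z$ onto $\B(1)$. Choosing $y'=(z+v_i)/2$ gives
\[
e_i+\ip{p_i}{x_i}\ge\tfrac14\|z\|^2+\tfrac12\ip z{z_i-z}+\tfrac14\|v_i\|^2 .
\]
Since $\ip{\bar p}{\bar x}\le\|z\|^2/4$, the error \eqref{eq:comb} is at least $\frac14\sum_i\theta_i\|v_i\|^2$. If it is at most $\eta$, then $\|z_i-z\|\le2\sqrt\eta$ for some $i$. Hence $K$ balls of radius $2\sqrt\eta$ cover $\B(1)$, and we conclude by comparing volumes.
\end{proof}

\section{Inexact cuts in SDDP applied to multistage stochastic variational inequalities}\label{sec:isddp}

\subsection{Problem formulation and assumptions}

There are $T\ge2$ stages. At stage $t$, the noise $\xi_t$ is observed and a decision $y_t\in\cY_t(\xi_t)\subset\R^d\times\R^m\times\R^d$ is taken. As in Section~\ref{sec:trial}, $Dy_t$ is a copy of the incoming state and $Cy_t$ is the outgoing state. The dynamics and all other constraints of the stage are part of $\cY_t(\xi_t)$. We assume the following for all stages and all values of the noises.
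\begin{itemize}
\item[(A0)] $\xi_1$ is deterministic, and $\xi_2,\dots,\xi_T$ are independent.
\item[(A1)] $\cY_t(\xi)$ is nonempty, compact, convex and measurable in $\xi$. We have $Dy,Cy\in\B(R)$ for $y\in\cY_t(\xi)$, and $Dy=x_0$ for $y\in\cY_1(\xi_1)$.
\item[(A2)] $F_t$ is jointly measurable, and $F_t(\cdot,\xi):\cY_t(\xi)\to\R^{m+2d}$ is bounded and monotone. There is $\Gamma>0$ such that $\ip{F_t(y,\xi)}{y'-y''}\le\Gamma$ for all $y,y',y''\in\cY_t(\xi)$.
\item[(A3)] There are $\rho>0$ and convex sets $\cX_t$, $t<T$, such that $C\cY_t(\xi)\subset\cX_t$ and $\cX_t+\B(\rho)\subset D\cY_{t+1}(\xi')$.
\end{itemize}
Assumption (A3) is the extended relatively complete recourse condition used in \cite{girardeau,guigues}. It implies $\rho\le R$. In (A2), $F_t$ may be a selection of a set-valued operator.

A \emph{policy from stage $t$} is a tuple $y=(y_t,\dots,y_T)$ in which $y_\tau$ is a measurable function of $(\xi_t,\dots,\xi_\tau)$ with values in $\cY_\tau(\xi_\tau)$. It is \emph{feasible from $x$} if $Dy_t=x$ and $Dy_{\tau+1}=Cy_\tau$ for $t\le\tau<T$. When no stage is named, we mean $t=1$ and $x=x_0$.

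The multistage stochastic variational inequality \cite{rw} asks for a feasible policy $y$ such that
\begin{equation}\label{eq:svi}
\E\sum_{t=1}^T\ip{F_t(y_t,\xi_t)}{y'_t-y_t}\ge0\qquad\text{for every feasible policy }y'.
\end{equation}
We measure accuracy by the usual gap function of monotone problems,
\[
\mathrm{Gap}(y)=\sup_{y'\text{ feasible}}\ \E\sum_{t=1}^T\ip{F_t(y'_t,\xi_t)}{y_t-y'_t}.
\]
A solution of \eqref{eq:svi} has gap zero. By Minty's lemma, the converse holds for feasible policies when the maps $F_t(\cdot,\xi)$ are continuous.

\begin{example}\label{ex:memory}
Let $\xi_2=\pm1$ with equal probabilities. At stage 2, one player chooses the state $x_2\in[-1,1]$. At stage 3, a second player chooses $c\in[-1,1]$. The first player pays $x_2(c+\xi_2/2)$ to the second. The unique equilibrium is $x_2=0$, $c=-\xi_2/2$. So the last decision is not a function of the incoming state. It is a function of the price of that state, which is $c$.
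\end{example}

The role of the cost-to-go function is played by
\begin{equation}\label{eq:phi}
\Phi_t(x,y,y')=\E\Big[\sum_{\tau=t}^T\ip{F_\tau(y'_\tau,\xi_\tau)}{y_\tau-y'_\tau}+\Lambda\|x-Dy_t\|+\Lambda\sum_{\tau=t}^{T-1}\|Cy_\tau-Dy_{\tau+1}\|\Big].
\end{equation}
Here $y$ is any policy from stage $t$, and $y'$ is a policy from stage $t$ that is feasible from some state $\sigma(y')$. This is a regret function. We also put $\Phi_{T+1}\equiv0$, with $\cP=\{0\}$, $\cP'=\B(R)$ and $\sigma$ the identity.

\subsection{ISDDP-VI algorithm}

The inputs are $\Lambda>0$ and $\varepsilon\in(0,T\Lambda R]$. We put
\[
\kappa=\frac{T\Lambda R}{\varepsilon},\qquad\eta=\frac{\varepsilon}{6T},\qquad\varepsilon_t=6\eta(T-t+1),\qquad B=T\Gamma+7\Lambda R,
\]
and define $\cZ$ by \eqref{eq:grid}. By Proposition~\ref{pr:grid}, $|\cZ|\le(414\kappa)^{d/2}$.

For each $t=2,\dots,T+1$, the algorithm keeps a table indexed by $\cZ$. A point $\zeta$ of table $t$ is either \emph{open}, with entry $(\zeta,0,B)$, or \emph{closed}, with an entry of the form $(\zeta-\lambda p,p,\varepsilon_t)$. Only the entries that have been computed need to be stored.

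\medskip\noindent
\textbf{Evaluation of a trial state $x$ at stage $t$.}
For a realization $\xi$ of $\xi_t$, consider subproblem \eqref{eq:sub} with $\cY=\cY_t(\xi)$, $F=F_t(\cdot,\xi)$ and the oracle \eqref{eq:oracle} built from the current table $t+1$. Compute an $\eta$-certificate by a deterministic method that is measurable in $\xi$, for instance the one in Lemma~\ref{le:cert}(i). In the notation of Proposition~\ref{pr:back}, this gives a price $\bar\pi(\xi)$ and the weights
\[
\nu(\zeta,\xi)=\sum_k\alpha_k\theta(\zeta\mid z^k),\qquad\omega(\xi)=\sum_{\zeta\text{ open in table }t+1}\nu(\zeta,\xi).
\]
The evaluation returns estimates $\hat p$, $\hat\nu(\zeta)$ and $\hat\omega$ of the expectations of $\bar\pi(\xi_t)$, $\nu(\zeta,\xi_t)$ and $\omega(\xi_t)$. There are two variants.
\begin{itemize}
\item[(F)] Every $\xi_t$ has a known distribution with at most $N$ atoms. The expectations are computed exactly.
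\item[(S)] The distributions are arbitrary. The estimates are averages over $N$ new independent samples of $\xi_t$.
\end{itemize}

\medskip\noindent
\textbf{ISDDP-VI, Step 1: Initialization.}
All points of tables $2,\dots,T$ are open. All points of table $T+1$ are closed, with entry $(\zeta,0,0)$. Put $t=1$.

\medskip\noindent
\textbf{ISDDP-VI, Step 2: Subproblems.}
If $t=1$, evaluate $x_0$ and put $\bar\nu=\hat\nu$, $\bar\omega=\hat\omega$.

If $t\ge2$, let $\zeta_t$ be the current point of table $t$. Apply Lemma~\ref{le:cert}(ii) on $\B(3\Lambda)$ to the field $a\mapsto\lambda(a-\hat p)$, where $\hat p$ comes from evaluating the trial state $\zeta_t-\lambda a$ at stage $t$. Let $\bar p$, $\bar\nu$, $\bar\omega$ be the averages of the returned estimates, with the weights of the resulting $\eta$-certificate.

\medskip\noindent
\textbf{ISDDP-VI, Step 3: Forward step.}
If $B\bar\omega>\eta$, let $\zeta_{t+1}$ be an open point of table $t+1$ with the largest weight $\bar\nu$. Increase $t$ by one and go to Step 2.

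\medskip\noindent
\textbf{ISDDP-VI, Step 4: Backward step.}
Otherwise, stop if $t=1$. If $t\ge2$, close $\zeta_t$ with the entry $(\zeta_t-\lambda\bar p,\bar p,\varepsilon_t)$, decrease $t$ by one and go to Step 2.

\medskip
The field in Step 2 satisfies Lemma~\ref{le:cert}(ii) with $V=24\Lambda R$, whatever the estimates are. So Step 2 evaluates at most $S$ trial states, for a deterministic number $S=O(d^2\ln(2d\kappa))$. All trial states lie in $\B(9R)$.

\subsection{Convergence analysis}

We first show that an evaluation produces a cut.

\begin{lemma}\label{le:eval}
Let \textup{(A0)--(A2)} hold, and suppose that all entries of table $t+1$ are cuts for $\Phi_{t+1}$. Consider the evaluation of $x\in\B(9R)$ at stage $t$. If
\begin{equation}\label{eq:good}
\|\hat p-\E\bar\pi(\xi_t)\|\le\frac{\eta}{10R}\qquad\text{and}\qquad\E\omega(\xi_t)\le\hat\omega+\frac\eta B,
\end{equation}
then $(x,\ \hat p,\ \varepsilon_{t+1}+4\eta+B\hat\omega)$ is a cut for $\Phi_t$.
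\end{lemma}

\begin{proof}
By Proposition~\ref{pr:grid}, formula \eqref{eq:oracle} is a cut oracle for $\Phi_{t+1}$. For each $\xi$, the certificate satisfies
\[
\sum_k\alpha_kE(z^k)\le\varepsilon_{t+1}+\eta+B\omega(\xi).
\]
Let $\bar y(\xi)$ and $\bar y_+(\xi)$ be given by Proposition~\ref{pr:back}. Let $y$ be the policy that takes the decision $\bar y(\xi_t)$ at stage $t$ and then follows $\bar y_+(\xi_t)$. It is measurable, because $\bar y_+(\xi)$ is the combination of the finitely many witnesses of table $t+1$ with the weights $\nu(\cdot,\xi)$.

Let $y'$ be a policy from stage $t$ that is feasible from $\sigma(y')$. For a fixed value $\xi$ of $\xi_t$, its decisions after stage $t$ form a policy $y'_+(\xi)$ from stage $t+1$, which is feasible from $Cy'_t(\xi)$. By (A0),
\[
\Phi_t(x,y,y')=\E\Big[\ip{F_t(y'_t,\xi_t)}{\bar y(\xi_t)-y'_t}+\Lambda\|x-D\bar y(\xi_t)\|+\Phi_{t+1}\big(C\bar y(\xi_t),\bar y_+(\xi_t),y'_+(\xi_t)\big)\Big].
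\]
We apply \eqref{eq:back} inside the expectation. Since $Dy'_t=\sigma(y')$ does not depend on $\xi_t$, we obtain
\[
\Phi_t(x,y,y')\le\ip{\E\bar\pi(\xi_t)}{x-\sigma(y')}+\varepsilon_{t+1}+2\eta+B\,\E\omega(\xi_t).
\]
Finally, $\|x-\sigma(y')\|\le10R$. So by \eqref{eq:good}, replacing each of the two expectations by its estimate costs at most $\eta$.
\end{proof}

Witnesses may violate the state equations. The next proposition repairs them, and shows that violations are not amplified over time.

\begin{proposition}\label{pr:repair}
Let \textup{(A1)--(A3)} hold and let $\Lambda\ge T\Gamma/\rho$. From any policy $y$ one can construct, stage by stage, a feasible policy $\tilde y$ such that
\[
\mathrm{Gap}(\tilde y)\le\sup_{y'\text{ feasible}}\Phi_1(x_0,y,y').
\]
\end{proposition}

\begin{proof}
For $t\ge2$ put $j_t=Cy_{t-1}-Dy_t$. Define $\theta_1=0$ and
\[
\theta_t=\max\Big(\theta_{t-1},\ \frac{\|j_t\|}{\rho+\|j_t\|}\Big).
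\]
We shall take $\tilde y_t=(1-\theta_t)y_t+\theta_tv_t$ for suitable $v_t\in\cY_t(\xi_t)$.

If $\theta_t=0$, no violation has occurred up to stage $t$, and we put $v_t=y_t$. Otherwise let
\[
s_t=\frac{\theta_{t-1}}{\theta_t}Cv_{t-1}+\Big(1-\frac{\theta_{t-1}}{\theta_t}\Big)Cy_{t-1}+\frac{1-\theta_t}{\theta_t}j_t .
\]
The first two terms add up to a point of $\cX_{t-1}$, and the third has norm at most $\rho$. By (A3), there is $v_t\in\cY_t(\xi_t)$ with $Dv_t=s_t$. We take the one of least norm, which is a measurable choice. Then
\[
D\tilde y_t=(1-\theta_t)(Cy_{t-1}-j_t)+\theta_ts_t=(1-\theta_{t-1})Cy_{t-1}+\theta_{t-1}Cv_{t-1}=C\tilde y_{t-1},
\]
so $\tilde y$ is feasible. For any feasible $y'$, (A2) gives
\[
\sum_{t=1}^T\ip{F_t(y'_t,\xi_t)}{\tilde y_t-y_t}\le\Gamma\sum_{t=1}^T\theta_t\le\frac{T\Gamma}{\rho}\sum_{t=2}^T\|j_t\|\le\Lambda\sum_{t=2}^T\|j_t\| .
\]
Taking expectations and comparing with \eqref{eq:phi} completes the proof.
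\end{proof}

We can now state the main result.

\begin{theorem}[Complexity of ISDDP-VI]\label{th:main}
Let \textup{(A0)--(A3)} hold. In variant \textup{(S)}, let $\beta\in(0,1)$ and
\[
N=\big\lceil17(B/\eta)^2\ln(4TS|\cZ|/\beta)\big\rceil .
\]
\begin{itemize}
\item[(i)] ISDDP-VI stops after solving at most $2TSN(414\kappa)^{d/2}$ subproblems.
\item[(ii)] It defines a policy $y$ such that
\begin{equation}\label{eq:result}
\mathrm{Gap}(y)+\Lambda\,\E\sum_{t=1}^{T-1}\|Cy_t-Dy_{t+1}\|\le\varepsilon .
\end{equation}
This always holds in variant \textup{(F)}, and it holds with probability at least $1-\beta$ in variant \textup{(S)}.
\item[(iii)] Let $\varepsilon\le T\Gamma$ and $\Lambda=T\Gamma/\rho$, so that $\kappa=T^2\Gamma R/(\rho\varepsilon)$. Whenever \eqref{eq:result} holds, the policy $\tilde y$ of Proposition~\ref{pr:repair} is feasible and $\mathrm{Gap}(\tilde y)\le\varepsilon$. In variant \textup{(S)} we then have $N=O\big(\kappa^2(d\ln(2\kappa)+\ln(T/\beta))\big)$.
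\end{itemize}
\end{theorem}

\begin{proof}
(i) If $B\bar\omega>\eta$, then table $t+1$ has an open point. So Step 3 is well defined, and it is never executed at $t=T$. After a forward step has selected $\zeta_{t+1}$, the algorithm returns to stage $t$ only by closing $\zeta_{t+1}$, and closed points stay closed. Each point of tables $2,\dots,T$ is therefore selected at most once and closed at most once. Hence Step 2 is executed at most $2(T-1)|\cZ|+1\le2T|\cZ|$ times. There are thus at most $K=2TS|\cZ|$ evaluations, and each solves at most $N$ subproblems.

(ii) In variant (F), inequalities \eqref{eq:good} always hold. In variant (S), consider one evaluation and condition on everything that precedes it. The trial state and the table are then fixed. So $\hat p$ is an average of $N$ independent copies of $\bar\pi(\xi_t)\in\B(\Lambda)$. Using $B\ge7\Lambda R$, we get
\[
\E\|\hat p-\E\bar\pi(\xi_t)\|\le\frac{\Lambda}{\sqrt N}\le\frac{\eta}{20R}.
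\]
Changing one sample changes this norm by at most $2\Lambda/N$. By the bounded differences inequality, the first condition in \eqref{eq:good} fails with probability at most
\[
\exp\Big(-\frac{N\eta^2}{800\Lambda^2R^2}\Big)\le\exp\Big(-\frac{N\eta^2}{17B^2}\Big)\le\frac{\beta}{2K}.
\]
Since $0\le\omega\le1$, Hoeffding's inequality shows that the second condition fails with probability at most $\exp(-2N\eta^2/B^2)\le\beta/(2K)$. With probability at least $1-\beta$, therefore, \eqref{eq:good} holds in every evaluation. We work on this event.

We claim that, throughout the run, every entry of table $t$ is a cut for $\Phi_t$. This is clear for $t=T+1$. For an open point $\zeta$ of table $t\le T$, take as witness any policy that is feasible from a state in $\cX_{t-1}$. Such a policy exists by (A3). As $\|\zeta\|\le6R$, its regret \eqref{eq:phi} at $x=\zeta$ is at most $T\Gamma+7\Lambda R=B$. So the claim holds after Step 1.

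Suppose that it holds just before a point $\zeta_t$ is closed. By Lemma~\ref{le:eval}, the evaluations of the last execution of Step 2 give the cuts
\[
(\zeta_t-\lambda a^k,\ \hat p^k,\ \varepsilon_{t+1}+4\eta+B\hat\omega^k).
\]
The certificate of Step 2 is exactly condition \eqref{eq:outer}. By Proposition~\ref{pr:point}, the pair $(\zeta_t-\lambda\bar p,\bar p)$ gives a cut with error
\[
\varepsilon_{t+1}+5\eta+B\bar\omega\le\varepsilon_{t+1}+6\eta=\varepsilon_t .
\]
This proves the claim.

When the algorithm stops, Lemma~\ref{le:eval} gives a cut for $\Phi_1$ with state $x_0$ and error at most $\varepsilon_2+5\eta\le\varepsilon$. Let $y$ be its witness. Every feasible $y'$ has $\sigma(y')=x_0$, so $\Phi_1(x_0,y,y')\le\varepsilon$. Taking the supremum over $y'$ gives \eqref{eq:result}.

(iii) The first statement follows from Proposition~\ref{pr:repair}. Since $\rho\le R$, we have $T\Gamma\le\Lambda R$. Hence $B/\eta\le48\kappa$, which gives the bound on $N$.
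\end{proof}

\begin{remark}[Total work]\label{re:work}
The field \eqref{eq:sub} satisfies Lemma~\ref{le:cert}(ii) with $V=\Gamma+28\Lambda R$. Suppose that each $\cY_t(\xi)$ is given, within its affine hull, by a separation oracle and by inner and outer radii. A subproblem then takes $O((m+2d)^2)$ evaluations of $F_t$, times a logarithmic factor. For fixed $d$, the total work is thus polynomial in $T$, $m$, $\Gamma/\varepsilon$, $R/\rho$ and the logarithms of the radii. It is also polynomial in the number of atoms in variant (F), and in $\ln(1/\beta)$ in variant (S). In variant (S), the guarantee concerns the true distributions and not a sampled problem.
\end{remark}

\begin{remark}[Simulation of the policy]
Each table entry changes at most once, so the table used in any past evaluation can be recovered. To apply the policy, we keep a probability vector on the entries of the current stage. When $\xi_t$ is observed, we solve the subproblem for $\xi_t$ at each trial state behind a closed entry, and we average the resulting decisions. The weights $\nu(\cdot,\xi_t)$ give the next probability vector. Any weight placed on an open entry follows the fixed feasible witness of that entry from then on. This takes at most $S|\cZ|$ subproblems per stage.
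\end{remark}

\begin{remark}[Choice of $\Lambda$]
The value $T\Gamma/\rho$ is a worst case. Suppose that \eqref{eq:svi} has a solution $y^*$ whose multipliers for the state equations are bounded by $\Lambda_0$. Let $\delta(y)=\E\sum_t\|Cy_t-Dy_{t+1}\|$. Taking $y'=y^*$ shows that $\mathrm{Gap}(y)\ge-\Lambda_0\delta(y)$ for every policy $y$. With $\Lambda=2\Lambda_0$, inequality \eqref{eq:result} then gives $\mathrm{Gap}(y)\le\varepsilon$ and $\delta(y)\le\varepsilon/\Lambda_0$. If $\Lambda_0$ and the error per stage $\varepsilon/T$ are fixed, the number of subproblems in variant (F) is linear in $T$.
\end{remark}

\section{Application to stochastic dynamic games}\label{sec:games}

Let the middle block of $y_t$ be $u_t=(u_t^1,\dots,u_t^n)$, where $u_t^i$ is the action of player $i$. This player minimizes
\[
J_i(y)=\E\sum_{t=1}^Tf_t^i(u_t,\xi_t).
\]
We assume that $f_t^i$ is bounded, measurable and convex in $u^i_t$, with a subgradient $g_t^i(u_t,\xi_t)$ in that variable. Put $F_t=(0,g_t^1,\dots,g_t^n,0)$. The game is \emph{monotone} if $F_t$ satisfies (A2).

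Strategies are functions of the observed noises, and the constraints may be shared. A \emph{deviation of player $i$} from a feasible policy $y$ is a feasible policy $y'$ in which the actions of the other players are unchanged. We call $y$ an \emph{$\epsilon$-Nash equilibrium} if $J_i(y)\le J_i(y')+\epsilon$ for every $i$ and every deviation $y'$ of player $i$.

Convex--concave zero-sum games are monotone. So are Cournot games in which producers with storage and convex costs sell quantities $q^i$ in several markets, at prices $b(\xi_t)-H\sum_jq^j$, where $H+H^\top$ is positive semidefinite. Indeed, for two sales profiles with differences $\Delta^i$, the revenues contribute
\[
\Big\langle H\sum_i\Delta^i,\sum_i\Delta^i\Big\rangle+\sum_i\ip{H\Delta^i}{\Delta^i}\ge0
\]
to the monotonicity inequality. If $n\ge2$ and $H$ is not symmetric, then $F_t$ is not a gradient.

\begin{proposition}\label{pr:nash}
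In a monotone game, a feasible policy $y$ with $\mathrm{Gap}(y)\le\varepsilon$, where $0<\varepsilon\le T\Gamma$, is an $\epsilon$-Nash equilibrium for $\epsilon=\varepsilon\big(1+\ln(T\Gamma/\varepsilon)\big)$.
\end{proposition}

\begin{proof}
Let $y'$ be a deviation of player $i$, and let $y^s=y+s(y'-y)$ for $0\le s\le1$. Each $y^s$ is feasible. The function $s\mapsto J_i(y^s)$ is convex, and at every $s\in[0,1]$ it has the subgradient
\[
\gamma(s)=\E\sum_{t=1}^T\ip{F_t(y^s_t,\xi_t)}{y'_t-y_t}.
\]
By (A2), $|\gamma(s)|\le T\Gamma$. Using $y^s$ in the definition of the gap gives $-s\gamma(s)\le\varepsilon$. Therefore
\[
J_i(y)-J_i(y')=-\int_0^1\gamma(s)\,ds\le\int_0^1\min\Big(T\Gamma,\frac\varepsilon s\Big)ds=\varepsilon\Big(1+\ln\frac{T\Gamma}{\varepsilon}\Big).\qedhere
\]
\end{proof}

\begin{theorem}[Computation of Nash equilibria]\label{th:nash}
Consider a monotone game satisfying \textup{(A0)--(A3)}, with any number of players. Let $0<\epsilon\le T\Gamma$, and put
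\[
\ell=1+\ln\frac{T\Gamma}{\epsilon},\qquad\kappa=\frac{2\ell\,T^2\Gamma R}{\rho\,\epsilon}.
\]
Then ISDDP-VI, followed by the repair of Proposition~\ref{pr:repair}, gives an $\epsilon$-Nash equilibrium after solving at most $2TSN(414\kappa)^{d/2}$ subproblems. This always holds in variant \textup{(F)}. It holds with probability at least $1-\beta$ in variant \textup{(S)}, with $N$ as in Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} with $\Lambda=T\Gamma/\rho$ and $\varepsilon=\epsilon/(2\ell)$. Since $\ln(2\ell)\le\ell$, we have
\[
\varepsilon\big(1+\ln(T\Gamma/\varepsilon)\big)=\varepsilon\big(\ell+\ln(2\ell)\big)\le\epsilon .
\]
Proposition~\ref{pr:nash} completes the proof.
\end{proof}

\section{Conclusion}

Dual dynamic programming does not need a value function. With independent noises and a fixed number of state variables, monotonicity is enough for a complexity that is polynomial in the horizon and in $1/\varepsilon$. This holds with inexact subproblems, discontinuous operators and arbitrary distributions.

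Our bounds are exponential in $d$, and the method has not been tested numerically. Proposition~\ref{pr:lower} concerns the size of the tables; it is not a lower bound for all algorithms. The following questions remain:
\begin{itemize}
\item[(i)] to bound the number of closed points in terms of the states and prices that occur at equilibrium, in place of the whole grid;
\item[(ii)] to treat risk-averse players in incomplete markets, for whom the operator is in general not monotone;
\item[(iii)] to compare ISDDP-VI with progressive hedging on hydrothermal market models.
\end{itemize}

\end{document}
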